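\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\bar{\mathcal{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\mid}{\,|\,}

\begin{document}

\title[The zero-one law for frog processes]{A short proof of the Kosygina--Zerner zero-one law for frog processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the zero-one law of Kosygina and Zerner for
recurrence and transience of general frog models, under their original
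assumptions. It rests on the observation that deleting the frogs of a
transient site of the infinite cluster does not change the set of
recurrent sites. As a result, no frog has to be added to the system and
removed again.
\end{abstract}
\maketitle

\section{Introduction}
In a frog model, every site of a countably infinite set holds finitely
many sleeping particles, called frogs. The frogs at one site are woken
up. A frog that is awake follows a random path and wakes the frogs at
all sites on this path. The initial site is called recurrent if frogs
from infinitely many different sites come to visit it, and transient
otherwise.

Recurrence was first studied by Telcs and Wormald \cite{TW99}; see
\cite{Pop03} for a survey of the early work. That it has probability
$0$ or $1$ was shown for walks with drift on $\Z$ in \cite{GS09} and for
simple random walks on $d$-ary trees in \cite{HJJ17}. Kosygina and Zerner
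\cite[Theorem 13]{KZ17} proved a general zero-one law, in which the
frogs need be neither independent nor Markovian. It covers
quasi-transitive Markov chains and walks among random conductances, and
it is used, for example, in \cite{DGHPW}. Zero-one laws on
Galton--Watson trees were obtained later in \cite{MR} and \cite{MW}.
Their proofs use the structure of these trees and do not give the
general law.

The present paper gives a simpler proof of the general law, which is
restated as Theorem~\ref{main} below. Apart from basic facts about
conditional probabilities, the only outside result used is L\'evy's
0--1 law.

The idea is easiest to see when there is one frog per site and the frogs
are independent simple random walks on a transitive graph. Suppose that
the set $\cR$ of recurrent sites is a.s.\ non-empty. Its law is
invariant, so an independent walk from $v$ hits it a.s. One would like
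to say the same of the frog at $v$, but $\cR$ depends on that frog.
Let $\cR'$ be the set of sites which are recurrent when the frog at $v$
is deleted. We show that
\begin{center}
\emph{if $v$ is transient, then $\cR=\cR'$ and the frog at $v$ misses $\cR'$.}
\end{center}
Given all the other frogs, $\cR'$ is a fixed set, and the independent
walk is exactly as likely to miss it as the frog at $v$ is. Therefore the
independent walk misses $\cR$ with probability at least
$P[v\text{ is transient}]^2$. So $v$ is a.s.\ recurrent. In the general
case ``misses'' is replaced by ``escapes from'', in a sense made precise
in \eqref{esc}.

The independent walk is the ``extra frog'' of \cite{KZ17}. There it is
first shown to be elliptic given all other frogs
(\cite[Lemma 15 and Appendix C]{KZ17}). An induction along stopping times
then shows that it hits a recurrent site. Finally it is inserted into the
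system and taken out again by comparing three frog configurations (Steps
3--5 in \cite[Section 3]{KZ17}). In the proof below the extra frog never
wakes anybody, and neither its ellipticity nor any hitting estimate for
it is needed.

The new ingredient is the observation displayed above,
Lemma~\ref{key}. The following ingredients are not new. Our Step 3
condenses Steps 1 and 2 of \cite{KZ17}, and the weight $p$ in \eqref{p}
is a variant of the function $D$ used there. The squaring of a
conditional probability in our Step 2 comes from their Step 5. The use of
L\'evy's law in our Step 1 is a textbook device for Markov chains, see
\cite{Dur19}. A version of Lemma~\ref{count} is stated without detailed
proof in Step 4 of \cite{KZ17} and is proved for independent walks in
\cite[Section 2]{MR}. We prove it by a first moment bound which allows
dependent frogs.

\medskip
\textbf{Organization of the paper.} Section~\ref{model} recalls the
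setting of \cite{KZ17} and states the theorem. Section~\ref{pf} contains
the whole proof.

\section{The frog model and the main result}\label{model}
The model and the assumptions in this section are those of
\cite[Section 2]{KZ17}.

Fix a countably infinite set $V$. A \emph{frog} is a pair
$f=(x,i)\in V\times\N$, where $\N=\{1,2,\ldots\}$. A
\emph{configuration} $(n,s)$ assigns a number
$n(x)\in\N_0:=\N\cup\{0\}$ to each site $x$ and a path
$(s_j(x,i))_{j\ge0}$ in $V$ with $s_0(x,i)=x$ to each frog. We say that a
frog \emph{visits} the sites on its path, whether or not it ever wakes
up. Only the frogs $(x,i)$ with $i\le n(x)$ take part in the process.

If the process is started at $v$, the sites first reached at time $j$
form the set $W_j^v$, where $W^v_0:=\{v\}$ and, for $j\ge1$,
\begin{equation}\label{W}
W_j^v:=\big\{s_{j-k}(y,i):\ 0\le k<j,\ y\in W_k^v,\ 1\le i\le n(y)\big\}
\setminus\bigcup_{k<j}W_k^v.
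\end{equation}
Put $W^v:=\bigcup_{j\ge0}W_j^v$. Draw an \emph{arrow} $x\to y$ if some
frog $(x,i)$ with $i\le n(x)$ visits $y$. By \eqref{W}, each site of
$W_j^v$, $j\ge1$, receives an arrow from an earlier $W_k^v$, and no arrow
leaves $W^v$. Hence $W^v$ is the set of endpoints of chains
$v=x_0\to\dots\to x_m$, $m\ge0$.

\begin{defi}
The site $v$ is \textbf{recurrent} for $(n,s)$ if $x\to v$ for infinitely
many $x\in W^v$. If not, it is \textbf{transient}.
\end{defi}

Thus recurrence depends only on the arrows, and it persists when arrows
are added. Now let $(\eta,S)$ be a random configuration, let $\cR$ be its
set of recurrent sites, and put $R_v:=\{v\in\cR\}$. The underlying
probability space also carries the following random variables.
\begin{itemize}
\item For each $x\in V$, a path $(S_j(x,0))_{j\ge0}$ in $V$ starting at
$x$, the \emph{extra frog} at $x$. The word ``frog'' alone never refers
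to these paths. We write $S^0$ for $S$ together with the extra frogs.
\item \emph{Ellipticity variables} $\kappa(x,y)\in[0,1]$, $x,y\in V$. For
$x\in V$ and $A\subseteq V$ let
\begin{equation}\label{p}
p(x,A):=\sup\Big\{\prod_{l=1}^m\kappa(x_{l-1},x_l):\ m\ge0,\ x_0=x,\ x_m\in A\Big\}.
\end{equation}
The supremum runs over finite sequences in $V$, the empty product is $1$,
and $p(x,\emptyset)=0$. Write $p(x,y):=p(x,\{y\})$. The \emph{clusters}
\[\cC(x):=\{y\in V:\ p(x,y)>0\text{ and }p(y,x)>0\}\]
partition $V$.
\item Times $T(f)\in\N_0\cup\{\infty\}$, one for each frog, which need not
be stopping times. Put $\bar S_j(f):=S_{j\wedge T(f)}(f)$, and let $\bR$
be the set of recurrent sites for $(\eta,\bar S)$. Stopping only deletes
arrows, so $\bR\subseteq\cR$.
\item Random sites $X_v\in V$, $v\in V$.
\end{itemize}

For a frog $f$ and $j\ge0$, let $\F_j(f)$ be the $\sigma$-field generated
by $\kappa$, $T$, $\eta$, the entire paths of all frogs other than $f$,
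and $S_0(f),\ldots,S_j(f)$. A permutation $\vp$ of $V$ relabels
configurations by
\[
\theta_\vp(n,s):=\Big(\big(n(\vp(x))\big)_{x},\
\big(\vp^{-1}(s_j(\vp(x),i))\big)_{j,x,i}\Big).
\]
Finally, fix a map $o:V\to V$ with $o\circ o=o$ and permutations $\vp_x$,
$x\in V$, with $\vp_x(o(x))=x$. The \emph{environment viewed from $x$} is
\[
Z(x):=\Big(\big(\1_{\vp_x(y)\in\bR}\big)_{y\in V},\
\big(\kappa(\vp_x(y),\vp_x(z))\big)_{y,z\in V},\ o(x)\Big).
\]
The assumptions are as follows.
\begin{itemize}
\item[(EL)] For every frog $f$, $y\in V$ and $j\ge0$, a.s.
\[\kappa(S_j(f),y)\le P[S_{j+1}(f)=y\mid\F_j(f)]\le\1_{\kappa(S_j(f),y)>0}.\]
\item[(UC)] Almost surely, at most one cluster is infinite.
\item[(T)] For every $v\in V$, if $P[v\in\cR]>0$ then $P[v\in\bR]>0$.
\item[(ERG)] An event $A$ has probability $0$ or $1$ whenever there is a
measurable set $B$ of configurations such that
$P[A\,\triangle\,\{\theta_\vp(\eta,\bar S)\in B\}]=0$ for all permutations
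$\vp$ of $V$.
\item[(EX)] For every $v\in V$, given $\F_0(v,1)$, the paths
$S_\cdot(v,0)$ and $S_\cdot(v,1)$ are independent and have the same law.
\item[(Xv)] For every $v\in V$, $P[X_v=v]>0$ and $X_v$ is independent of
$(\kappa,T,\eta,S^0)$.
\item[(ID)] Whenever $P[\#\cC(X_v)=\infty]>0$, there is a probability
measure $P_v$, with the same null sets as
$P[\,\cdot\mid\#\cC(X_v)=\infty]$, under which the law of $Z(S_j(X_v,0))$
is the same for all $j\ge0$.
\end{itemize}

\begin{theorem}[\textbf{Zero-one law}, {\cite[Theorem 13]{KZ17}}]\label{main}
Under {\rm (EL), (UC), (T), (ERG), (EX), (Xv)} and {\rm (ID)}, either
$P[R_v]=0$ for all $v\in V$, or
\[P[R_v]=P[\eta(v)\ge1,\ \#\cC(v)=\infty]\quad\text{for all }v\in V.\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{pf}
We begin with one consequence of each of the two bounds in (EL).

\begin{lemma}\label{el}
Assume {\rm (EL)}.
\begin{itemize}
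\item[(a)] Almost surely, $\eta(z)\ge1$ and $\#\cC(z)=\infty$ for all
$z\in\cR$.
\item[(b)] Let $f$ be a frog and $A$ an $\F_0(f)$-measurable random subset
of $V$. Then for all $j\ge0$, a.s.\
$P[f\text{ visits }A\mid\F_j(f)]\ge p(S_j(f),A)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\eta(z)=0$, then $W^z=\{z\}$ and $z\notin\cR$. By the upper bound
in (EL), a.s.\ $\kappa$ is positive along every jump of every frog. Then
every $x\in W^z$ with $x\to z$ lies in $\cC(z)$.

(b) Fix $x_0,\ldots,x_m\in V$ and apply the lower bound in (EL) $m$ times.
On the event $\{S_j(f)=x_0,\ x_m\in A\}\in\F_j(f)$, the conditional
probability that $f$ continues along $x_1,\ldots,x_m$, and so visits $A$,
is at least $\prod_{l}\kappa(x_{l-1},x_l)$. Take the supremum over these
countably many sequences.
\end{proof}

\begin{lemma}\label{count}
Assume {\rm (EL)} and let $v,z\in V$. Almost surely, if $v\notin\cR$ and
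$p(z,v)>0$, then $x\to z$ for only finitely many $x\in W^v$.
\end{lemma}
\begin{proof}
Call a frog $(x,i)$ \emph{woken} if $x\in W^v$ and $i\le\eta(x)$. Order
the woken frogs by the time $j$ for which $x\in W^v_j$, breaking ties by a
fixed enumeration of $V\times\N$. For woken $f$, let $N(f)$ be the number
of frogs that precede $f$ and visit $v$. For all other $f$ put
$N(f):=\infty$. The recursion \eqref{W} does not use the path of $f$ until
the starting site of $f$ has been reached. So this path affects neither
whether $f$ is woken nor which frogs precede it. Hence $N(f)$ is
$\F_0(f)$-measurable.

Distinct woken frogs that visit $v$ have distinct values of $N$. Thus, for
$M\in\N$, at most $M$ frogs with $N(f)<M$ visit $v$. With
$\tau_f:=\inf\{j\ge0:S_j(f)=z\}$, Lemma~\ref{el}(b) gives
\begin{align*}
M&\ge\sum_f\sum_{j\ge0}P[N(f)<M,\ \tau_f=j,\ f\text{ visits }v]\\
&\ge\sum_f\sum_{j\ge0}E[p(z,v);\ N(f)<M,\ \tau_f=j]\\
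&=E\big[p(z,v)\cdot\#\{f:\ N(f)<M,\ f\text{ visits }z\}\big].
\end{align*}
So a.s.\ on $\{p(z,v)>0\}$ the set in the last line is finite for every
$M$. If $v\notin\cR$, then only finitely many woken frogs visit $v$,
because each $\eta(x)$ is finite. In that case there is an $M$ such that
$N(f)<M$ for all woken $f$, and the claim follows.
\end{proof}

\begin{lemma}[\textbf{Deleting the frogs of a transient site}]\label{key}
Assume {\rm (EL)} and {\rm (UC)}. Fix $v\in V$, and let $\cR'$ be the set
of sites that are recurrent when $\eta(v)$ is replaced by $0$. Then a.s.\
on $\{v\notin\cR,\ \#\cC(v)=\infty\}$,
\[\cR=\cR'\qquad\text{and}\qquad\cR\cap W^v=\emptyset.\]
\end{lemma}
\begin{proof}
Replacing $\eta(v)$ by $0$ deletes the arrows starting at $v$ and no
others, so $\cR'\subseteq\cR$. Let $z\in\cR$. By Lemma~\ref{el}(a) and
(UC) we have $\cC(z)=\cC(v)$, and so $p(z,v)>0$. The site $z$ receives
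infinitely many arrows from $W^z$ but, by Lemma~\ref{count}, only finitely
many from $W^v$. Hence for infinitely many $x\notin W^v$ there is a chain
\[z\to\dots\to x\to z.\]
Since no arrow leaves $W^v$, such a chain contains no site of $W^v$. In
particular $z\notin W^v$. Moreover, these chains avoid $v$, so they
survive the deletion, and $z\in\cR'$.
\end{proof}

We shall use L\'evy's 0--1 law \cite[Section 4.6]{Dur19}: if
$(\mathcal H_j)_{j\ge0}$ is a filtration and
$H\in\sigma(\bigcup_j\mathcal H_j)$, then $P[H\mid\mathcal H_j]\to\1_H$
a.s.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P[R_u]>0$ for some $u\in V$, and fix $v\in V$. By
Lemma~\ref{el}(a) it is enough to show that
\[F:=\{\eta(v)\ge1,\ \#\cC(v)=\infty,\ v\notin\cR\}\]
is a null event. We may assume that $P[\#\cC(v)=\infty]>0$. The set $\cR'$
of Lemma~\ref{key} is measurable with respect to $\cG:=\F_0(v,1)$. Let
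\begin{equation}\label{esc}
A_i:=\Big\{\lim_{j\to\infty}p(S_j(v,i),\cR')=0\Big\},\qquad i=0,1,
\end{equation}
be the events that the extra frog and the first frog at $v$, respectively,
\emph{escape} from $\cR'$.

\smallskip
{\em Step 1: On $F$ the first frog escapes.} Let $H$ be the event that the
frog $(v,1)$ visits $\cR'$. By Lemma~\ref{el}(b) and L\'evy's 0--1 law,
a.s.
\[p(S_j(v,1),\cR')\le P[H\mid\F_j(v,1)]\longrightarrow\1_H\qquad(j\to\infty).\]
On $F$ the path of this frog lies in $W^v$, which by Lemma~\ref{key} is
a.s.\ disjoint from $\cR'$. Hence $P[F\setminus A_1]=0$.

\smallskip
{\em Step 2: The extra frog escapes with probability at least $P[F]^2$.}
The event $F$ is determined by $\cG$ and $S_\cdot(v,1)$. The events $A_0$
and $A_1$ impose the same condition on $S_\cdot(v,0)$ and $S_\cdot(v,1)$,
and this condition involves only the $\cG$-measurable quantities $\kappa$
and $\cR'$. Therefore, by (EX) and Step 1, a.s.
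\[P[F\cap A_0\mid\cG]=P[F\mid\cG]\,P[A_1\mid\cG]\ge P[F\mid\cG]^2.\]
Take expectations and use Jensen's inequality. Since $\cR'=\cR$ a.s.\ on
$F$, we get
\begin{equation}\label{sq}
P[F]^2\le P[L],\quad\text{where }
L:=\Big\{\#\cC(v)=\infty,\ \lim_{j\to\infty}p(S_j(v,0),\cR)=0\Big\}.
\end{equation}

\smallskip
{\em Step 3: The extra frog does not escape, that is, $P[L]=0$.} There is
an arrow $x\to y$ in $\theta_\vp(n,s)$ iff there is an arrow
$\vp(x)\to\vp(y)$ in $(n,s)$. So relabeling does not affect whether a
recurrent site exists, and (ERG) applies to $\{\bR\ne\emptyset\}$. As
$P[u\in\bR]>0$ by (T), this event has probability $1$. By
Lemma~\ref{el}(a) and (UC), a.s.
\begin{equation}\label{pos}
p(x,\bR)>0\quad\text{for all $x$ with }\#\cC(x)=\infty.
\end{equation}
Substituting $x_l=\vp_x(y_l)$ in \eqref{p}, so that $y_0=o(x)$, we see
that $p(x,\bR)=g(Z(x))$ for a measurable function $g$ which does not
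depend on $x$.

By (Xv) we have $P[\#\cC(X_v)=\infty]>0$, so (ID) provides the measure
$P_v$. Under $P_v$ the variables $Y_j:=p(S_j(X_v,0),\bR)$ all have the
same law, and $Y_0>0$ a.s.\ by \eqref{pos}. By Fatou's lemma, for every
$\eps>0$,
\[P_v\Big[\lim_{j\to\infty}Y_j=0\Big]\le\liminf_{j\to\infty}P_v[Y_j\le\eps]=P_v[Y_0\le\eps].\]
Letting $\eps\downarrow0$ shows that the left-hand side is $0$. Using the
equivalence of measures in (ID), the inclusion $\bR\subseteq\cR$, and
(Xv), in this order, we obtain
\begin{align*}
0&=P\Big[\#\cC(X_v)=\infty,\ \lim_{j\to\infty}Y_j=0\Big]\\
&\ge P[\{X_v=v\}\cap L]=P[X_v=v]\,P[L].
\end{align*}
Since $P[X_v=v]>0$, this gives $P[L]=0$, and $P[F]=0$ follows from
\eqref{sq}.
\end{proof}

\begin{remark}
Inequality \eqref{sq} was derived from (EL), (UC) and (EX) alone. It
therefore bounds the probability of transience also in models with no
homogeneity at all. The other four assumptions serve only to show that
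$P[L]=0$.
\end{remark}

\end{document}
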